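\documentclass[paper=a4, english]{scrartcl}

\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, mathtools, bm}
\usepackage{amsthm, thmtools, thm-restate}
\usepackage{enumitem}
\setlist[enumerate]{label={\roman*)}}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\declaretheorem[name=Theorem, numberlike=equation]{theorem}
\declaretheorem[name=Proposition, numberlike=equation]{prop}
\declaretheorem[name=Definition, numberlike=equation, style=definition]{defn}
\declaretheorem[name=Lemma, numberlike=equation, style=definition]{lemma}
\declaretheorem[name=Corollary, numberlike=equation, style=definition]{cor}
\declaretheorem[name=Remark, numberlike=equation, style=remark]{rem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}_{\CC}^{1}}
\newcommand{\SP}{\mathbb{P}_{\CC}^{1|1}}
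\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\Red}[1]{{#1}_{red}}
\newcommand{\pts}[1]{\underline{#1}}
\newcommand{\Spo}{\mathrm{Sp}^{\circ}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title{A short construction of the superorbifold\\ of super stable maps of fixed tree type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof of the theorem of Keßler, Sheshmani and Yau that simple super stable maps of genus zero and fixed tree type form a quotient superorbifold.
The original proof rests on a slice theorem for Riemannian supermanifolds.
We replace it by one application of the inverse function theorem, and verify the necessary hypotheses by two calculations with matrices.
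The argument also shows that the quotient by a proper action with finite isotropy groups is a superorbifold whether or not the number of odd dimensions is even.
\end{abstract}

\tableofcontents

\section{Introduction}
In this article we simplify the construction of the moduli spaces of super stable maps of genus zero and fixed tree type.

Stable maps were introduced in~\cite{KM} to compactify the spaces of \(J\)-holomorphic curves of~\cite{Gromov}.
In genus zero they are trees of spheres, and for generic \(J\) the simple stable maps modeled on a given tree form a manifold, see~\cite[Chapter~6]{MS}.
Keßler, Sheshmani and Yau defined super \(J\)-holomorphic curves in~\cite{KSY-SJC} and super stable maps in~\cite{KSY}.
Here every sphere is replaced by the super Riemann surface \(\SP\).
The odd direction of each sphere can be reflected, so that the moduli space becomes a superorbifold.

To state their result, fix a tree \(T\) with \(k\) labels and \(\#E\) edges, and a homology class \(A_\alpha\) of the target \(N\) for each vertex \(\alpha\).
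Let \(Z^T\) be the space of configurations of special points, \(M^T\) the space of simple tuples of super \(J\)-holomorphic curves, and \(G^T\) the group of reparametrizations.
Evaluation at the nodal points is a map \(\ev^T\colon Z^T\times M^T\to N^{2\#E}\), and the curves match at the nodes if \(\ev^T\) takes values in a diagonal \(\Delta^T\).
The definitions are recalled in Section~\ref{sec:Definition}.
The main theorem of~\cite{KSY}, found there in Section~4.3, is:

\begin{restatable*}{theorem}{MainTheorem}\label{thm:Main}
Let \(N\) be an almost Kähler manifold of dimension \(2n\), \(T\) a \(k\)-labeled tree and \(\{A_\alpha\}\) a partition of \(A\in H_2(N,\Z)\) on \(T\).
Suppose that
\begin{itemize}
\item each moduli space \(\cM_0^*(A_\alpha)\) of simple super \(J\)-holomorphic curves is a supermanifold, and
\item \(\ev^T\) is transversal to \(\Delta^T\).
\end{itemize}
Then the functor \(\pts{\cM^*_{0,T}(\{A_\alpha\})}\) of equivalence classes of simple super stable maps is the orbit functor of the global quotient superorbifold
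\[
\cM^*_{0,T}(\{A_\alpha\}) = (\ev^T)^{-1}(\Delta^T)\big/G^T .
\]
Its dimension is
\[
2n+2\langle A,c_1(TN)\rangle-2\#E+2k-6\;\big|\;2\langle A,c_1(TN)\rangle+2k-4 .
\]
The isotropy group of every \(\R^{0|0}\)-point is \(\Z_2^{\#E+1}\), generated by the reflections \(\Xi_-^\alpha\) of the odd direction at the single vertices \(\alpha\in T\).
\end{restatable*}

The proof in~\cite{KSY} develops geodesics and exponential maps on Riemannian supermanifolds and uses them to extend the slice theorem of~\cite{Palais}.
Together with the theory of quotients and principal bundles from~\cite{AH} this gives a tubular neighborhood theorem, and the slices are then assembled into a proper étale groupoid.
For Kähler targets a second presentation of the moduli space, by successive quotients, is given in~\cite{KSY-Torus}; it assumes that the superorbifold has been constructed.
For projective targets, a Deligne--Mumford superstack of stable supermaps of any genus is obtained in~\cite{BHR-Maps} from Hilbert superschemes.
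That method is algebraic and does not apply to non-integrable \(J\).

Our observation is that slices are not needed.
A slice has to be invariant under the isotropy group and has to be moved off itself by all other group elements.
These two requirements are the source of the work in~\cite{KSY}, and the definition of a superorbifold asks for neither.
A small piece of any coordinate subspace complementary to the orbit will do.
This gives the quotient theorem of~\cite[Section~2.6]{KSY} without its assumption that the number of odd dimensions is even:

\begin{restatable*}{theorem}{QuotientTheorem}\label{thm:Quotient}
Let a super Lie group \(G\) act properly on a supermanifold \(M\), and assume that the isotropy groups of the \(\R^{0|0}\)-points are finite.
Then \(G\ltimes M\) represents a superorbifold \(M/G\) of dimension \(\dim M-\dim G\).
Its orbit functor is \(C\mapsto\pts{M}(C)/\pts{G}(C)\), and its isotropy groups are those of the action.
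\end{restatable*}

It remains to know that \(G^T\) acts properly and to find its isotropy groups.
For maps, both facts are stated in~\cite{KSY} without detailed proof.
We prove them directly, with no use of the classification of the automorphisms of \(\SP\) or of a normal form for triples of points.
No result of~\cite{KSY} enters the argument.
Beyond the basic calculus on supermanifolds, we quote only the standard description of the super Möbius group, the energy identity, and the classical fact that simple \(J\)-holomorphic curves are injective outside a countable set.

The ideas have classical origins.
Restriction to a complete transversal comes from foliation theory, and Section~\ref{sec:Quotients} adapts the proof of~\cite[Theorem~1]{CM} to actions of super Lie groups.
The groupoid we use is the one formed from slices in~\cite[Section~2.6]{KSY}.
The algebraic counterpart of Theorem~\ref{thm:Quotient} is the characterization of Deligne--Mumford superstacks by their stabilizers in~\cite{BHR-Stacks}.
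Properness rests on the well-known degeneration of Möbius transformations to constant maps, compare~\cite[Appendix~D]{MS}.

The article has three further sections.
Section~\ref{sec:Transversals} proves Theorem~\ref{thm:Quotient}.
Section~\ref{sec:OneSphere} treats isotropy and properness for a single sphere.
Section~\ref{sec:Maps} combines the two to prove Theorem~\ref{thm:Main}.

\section{Transversals and superorbifolds}\label{sec:Transversals}
In this section we construct quotient superorbifolds.
Sections~\ref{sec:Supermanifolds} and~\ref{sec:Superorbifolds} fix the terminology, and Section~\ref{sec:Quotients} contains the argument.

\subsection{Supermanifolds and their points}\label{sec:Supermanifolds}
Supermanifolds are real, finite-dimensional, Hausdorff and second countable.
For a superpoint \(C=\R^{0|s}\) we write \(\pts{M}(C)\) for the manifold of maps \(C\to M\).
A map of supermanifolds is determined by its effect on these \(C\)-points.
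The \(\R^{0|0}\)-points form the reduced manifold \(\Red{M}\), and we regard them as \(C\)-points by means of \(C\to\R^{0|0}\).
At \(x\in\Red{M}\) the tangent space \(T_xM\) is a real super vector space, and differentials are even linear maps.

We use the following standard facts, see~\cite{Leites} or~\cite[Chapters~4 and~5]{CCF}.
\begin{itemize}
\item
Chart theorem: maps into a coordinate domain correspond to tuples of functions of the appropriate parities whose reduction takes values in that domain.
\item
Inverse function theorem: a map whose differential is invertible at every \(\R^{0|0}\)-point is a local diffeomorphism.
\item
Transversality: if \(f\colon M\to Q\) and \(f'\colon M'\to Q\) are transversal at the \(\R^{0|0}\)-points, then \(M\times_QM'\) exists and has dimension \(\dim M+\dim M'-\dim Q\).
If \(f\) is a local diffeomorphism, or an embedding, so is the projection to \(M'\).
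\end{itemize}

Tangent vectors can be seen as points.
Let \(\lambda_1,\lambda_2\) be the coordinates of \(\R^{0|2}\).
For homogeneous \(v\in T_xM\) put \(\epsilon=\lambda_1\) if \(v\) is odd and \(\epsilon=\lambda_1\lambda_2\) if \(v\) is even.
Then \(h\mapsto h(x)+\epsilon\,v(h)\) defines an \(\R^{0|2}\)-point \(x+\epsilon v\) of \(M\).
It determines \(v\), and every smooth map \(f\) satisfies
\begin{equation}\label{eq:Tangent}
f(x+\epsilon v)=f(x)+\epsilon\,df(v).
\end{equation}

An action of a super Lie group \(G\) on \(M\) is \emph{proper} if the map \((g,x)\mapsto(x,gx)\) from \(\Red{G}\times\Red{M}\) to \(\Red{M}\times\Red{M}\) is proper.
The \emph{isotropy group} of \(x\in\Red{M}\) is the functor
\[
\pts{H_x}(C)=\{g\in\pts{G}(C)\mid gx=x\}.
\]
It is \emph{finite} if all the sets \(\pts{H_x}(C)\) are finite.

\subsection{Superorbifolds}\label{sec:Superorbifolds}
We use the definitions of~\cite[Section~2.6]{KSY}, which are modeled on~\cite{Moerdijk}.
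A super Lie groupoid \(\cG\) is a groupoid in the category of supermanifolds whose source and target maps \(s,t\colon\cG_1\to\cG_0\) are submersions.
It is \emph{étale} if \(s\) and \(t\) are local diffeomorphisms, and \emph{proper} if the reduction of \((s,t)\) is proper.
Its \emph{orbit functor} sends \(C\) to the topological quotient of \(\pts{\cG_0}(C)\) by the arrows \(\pts{\cG_1}(C)\).
The isotropy group of an object consists of the arrows from that object to itself.
An action of \(G\) on \(M\) defines the groupoid \(G\ltimes M\) with objects \(M\), arrows \(G\times M\), \(s(g,x)=x\) and \(t(g,x)=gx\).

\begin{defn}\label{defn:Superorbifold}
A homomorphism \(F\colon\cG\to\cH\) of super Lie groupoids is a \emph{weak equivalence} if
\begin{enumerate}
\item\label{item:Surjective}
the map \(\cH_1\times_{s,F_0}\cG_0\to\cH_0\) induced by \(t\) is a surjective submersion, and
\item\label{item:Cartesian}
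\((F_1,s,t)\) identifies \(\cG_1\) with the fiber product of \(\cH_1\) and \(\cG_0\times\cG_0\) over \(\cH_0\times\cH_0\).
\end{enumerate}
Two groupoids are \emph{Morita equivalent} if both receive a weak equivalence from a third.
A \emph{superorbifold} is a Morita equivalence class that contains a proper étale groupoid \(\cG\).
Its dimension is \(\dim\cG_0\), and its orbit functor and isotropy groups are those of \(\cG\).
\end{defn}

\subsection{Quotients by proper actions}\label{sec:Quotients}
We first find a transversal that meets all orbits, and then restrict \(G\ltimes M\) to it.

\begin{lemma}\label{lemma:Transversal}
Let \(G\) act on \(M\) with finite isotropy groups at the \(\R^{0|0}\)-points.
There are a supermanifold \(S\) and a map \(j\colon S\to M\) such that
\[
q\colon G\times S\to M,\qquad (g,y)\mapsto g\,j(y)
\]
is a surjective local diffeomorphism.
\end{lemma}
\begin{proof}
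Let \(x\in\Red{M}\), and let \(\rho_x\colon T_1G\to T_xM\) be the differential of \(g\mapsto gx\) at the unit.
The map \(\rho_x\) is injective.
Otherwise its kernel would contain a homogeneous \(v\neq0\), and by~\eqref{eq:Tangent} the infinitely many points \(1+\epsilon rv\), \(r\in\R\), would lie in \(\pts{H_x}(\R^{0|2})\).

In a chart centered at \(x\), let \(S_x\) be a linear subsupermanifold whose tangent space is a graded complement to the image of \(\rho_x\).
The action \(G\times S_x\to M\) has invertible differential at \((1,x)\).
After shrinking \(S_x\), the same holds at \((1,y)\) for all \(y\in\Red{(S_x)}\).
By equivariance it then holds at \((g,y)\) for all \(g\in\Red{G}\).
So \(G\times S_x\to M\) is a local diffeomorphism, and its image is an open neighborhood of \(x\).
Countably many of these images cover \(M\).
Let \(S\) be the disjoint union of the corresponding \(S_x\), and let \(j\) be given by the inclusions.
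\end{proof}

\QuotientTheorem
\begin{proof}
Take \(S\), \(j\) and \(q\) from Lemma~\ref{lemma:Transversal}, so that \(\dim S=\dim M-\dim G\).
As \(q\) is a local diffeomorphism, we can form
\[
\cG_0=S,\qquad \cG_1=(G\times S)\times_{q,j}S=\{(g,y,y')\mid g\,j(y)=j(y')\}.
\]
The description on the right holds for points with values in any supermanifold.
We regard \((g,y,y')\) as an arrow from \(y\) to \(y'\).
The unit, inverse and multiplication of \(G\) then define smooth structure maps that make \(\cG\) a groupoid.

\emph{\(\cG\) is étale.}
The target map is the base change of \(q\) along \(j\), and hence a local diffeomorphism.
The source map is the target map composed with the inversion of \(\cG\).

\emph{\(\cG\) is proper.}
Let \(K\subset\Red{S}\times\Red{S}\) be compact.
Since the action is proper, the set \(K'\) of all \(g\in\Red{G}\) with \(g\,j(y)=j(y')\) for some \((y,y')\in K\) is compact.
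The preimage of \(K\) under \((s,t)\) is a closed subset of \(K'\times K\).

\emph{\(\cG\) is Morita equivalent to \(G\ltimes M\).}
Define \(F\colon\cG\to G\ltimes M\) by \(F_0=j\) and \(F_1(g,y,y')=(g,j(y))\).
The map in condition~\ref{item:Surjective} of Definition~\ref{defn:Superorbifold} is \(q\), and condition~\ref{item:Cartesian} is the above description of \(\cG_1\).

The same description shows that \(F\) identifies isotropy groups, and that it induces a natural continuous injection from the orbit space of \(\pts{\cG_0}(C)\) to \(\pts{M}(C)/\pts{G}(C)\).
A \(C\)-point factors through every neighborhood of its reduction, so \(q\) is surjective and open on \(C\)-points.
The saturation of the image of \(U\subset\pts{S}(C)\) is \(q(\pts{G}(C)\times U)\).
Hence the injection is surjective and open, that is, a homeomorphism.
\end{proof}

\begin{rem}
The proof applies also to families over a superpoint \(B\), which are allowed in~\cite{KSY}.
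One chooses \(S_x\) in a relative chart and forms all products over \(B\).
Isotropy groups and differentials are needed only in the fiber over \(\R^{0|0}\to B\), because a map over \(B\) has invertible differential exactly where its restriction to that fiber does.
\end{rem}

\section{Reparametrizations of a single sphere}\label{sec:OneSphere}
In this section we prepare the verification of the hypotheses of Theorem~\ref{thm:Quotient}.
After describing the group and the \(\R^{0|0}\)-points on which it acts, we compute isotropy groups in Section~\ref{sec:Isotropy} and treat properness in Section~\ref{sec:Properness}.

\subsection{Super Möbius transformations and super \texorpdfstring{\(J\)}{J}-holomorphic curves}\label{sec:Moebius}
Let \([Z_1:Z_2:\Theta]\) be the projective coordinates of \(\SP\), a supermanifold of real dimension \(2|2\).
On the dense chart \(z=Z_1/Z_2\), \(\theta=\Theta/Z_2\) the superconformal structure is generated by \(\partial_\theta+\theta\partial_z\).
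We denote by \(\pi\colon\SP\to\PP\) the map that forgets \(\Theta\).

The \(C\)-points of \(\mathrm{Sp}_\CC(2|1)\) are the matrices over \(\cO_C\otimes\CC\), with even Latin and odd Greek entries, of the form
\begin{equation}\label{eq:Sp}
L=\begin{pmatrix} a&c&\gamma\\ b&d&\delta\\ \sigma&\tau&e\end{pmatrix},
\qquad
\begin{aligned}
ad-bc-\gamma\delta&=1, & a\tau-c\sigma+e\gamma&=0,\\
e^2+2\sigma\tau&=1, & b\tau-d\sigma+e\delta&=0.
\end{aligned}
\end{equation}
Multiplying the row vector \((Z_1,Z_2,\Theta)\) by \(L\) gives a superconformal automorphism of \(\SP\).
Since \(L\) and \(-L\) give the same automorphism, we normalize \(\Red{e}=1\).
The resulting group of automorphisms is the super Möbius group \(\Spo\).
It is a super Lie group of real dimension \(6|4\) with reduced group \(\SL_2(\CC)\), see~\cite[Chapter~2]{Manin} and~\cite{FK}.
The element \(\Xi_-=\diag(-1,-1,1)\) acts by \((z,\theta)\mapsto(z,-\theta)\).

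Let \((N,\omega,J)\) be an almost Kähler manifold.
A map \(\Phi\colon\SP\times C\to N\) is a \emph{super \(J\)-holomorphic curve} if its differential is complex linear along the superconformal distribution.
This condition is invariant under \(\Spo\).
With \(z=x+\ic y\) and \(\theta=\eta^1+\ic\eta^2\) we have \(\partial_\theta+\theta\partial_z=\frac12(D_1-\ic D_2)\), where
\[
D_1=\partial_{\eta^1}+\eta^1\partial_x+\eta^2\partial_y,\qquad
D_2=\partial_{\eta^2}+\eta^1\partial_y-\eta^2\partial_x,
\]
and the condition reads \(D_1\Phi+JD_2\Phi=0\).
The next lemma is the simplest case of the component field equations of~\cite{KSY-SJC}.

\begin{lemma}\label{lemma:RealPoints}
A super \(J\)-holomorphic curve \(\Phi\) over \(C=\R^{0|0}\) equals \(\phi\circ\pi\), where \(\phi=\Red{\Phi}\) is \(J\)-holomorphic.
\end{lemma}
\begin{proof}
In coordinates on \(N\), parity forces \(\Phi=\phi+\eta^1\eta^2f\).
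With \(h=\partial_x\phi+J\partial_y\phi\) the equation becomes
\[
\eta^1(h-Jf)+\eta^2(f-Jh)=0.
\]
Thus \(f=J^2f=-f\), and \(f=h=0\).
This proves the claim on a dense chart, and hence everywhere.
\end{proof}

A non-constant \(J\)-holomorphic curve \(\phi\colon\PP\to N\) is \emph{simple} if it does not factor through a branched covering of degree greater than one.
By~\cite[Proposition~2.5.1]{MS}, a simple curve satisfies
\begin{equation}\label{eq:Injective}
\phi^{-1}(\phi(p))=\{p\}\qquad\text{for all but countably many }p\in\PP.
\end{equation}

\subsection{Isotropy groups}\label{sec:Isotropy}
The isotropy group of a sphere can be read off from the matrix~\eqref{eq:Sp}.

\begin{prop}\label{prop:Isotropy}
Let \(w_1,\dotsc,w_m\in\PP\) be distinct and let \(\phi\colon\PP\to N\) be \(J\)-holomorphic.
Assume that \(\phi\) is non-constant and simple, or that \(m\geq3\).
Then, for every superpoint \(C\), the elements \(g\in\pts{\Spo}(C)\) that fix all \(w_i\) and satisfy \(\phi\circ\pi\circ g=\phi\circ\pi\) are exactly \(1\) and \(\Xi_-\).
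\end{prop}
\begin{proof}
The reflection \(\Xi_-\) has these properties, because it preserves \(\pi\) and all \(\R^{0|0}\)-points.
Conversely, let \(L\) be the matrix of such a \(g\).
We claim that
\begin{equation}\label{eq:Scalar}
a=d,\qquad b=c=0,\qquad\text{and}\qquad \gamma=\delta=0\ \text{ or }\ \sigma=\tau=0.
\end{equation}

If \(m\geq3\), represent \(w_1,w_2,w_3\) by row vectors \(u_1,u_2,u_1+u_2\) in \(\CC^2\times\{0\}\).
All three are eigenvectors of \(L\), with eigenvalues in \(\cO_C\otimes\CC\).
As \(u_1,u_2\) is a basis of \(\CC^2\), the eigenvalues agree.
So the first two rows of \(L\) are \((a,0,0)\) and \((0,a,0)\), which gives~\eqref{eq:Scalar}.

If \(\phi\) is non-constant and simple, then \(\Red{g}\) acts trivially on \(\PP\) by~\eqref{eq:Injective}.
Choose a point of \(\CC\subset\PP\) where \(d\phi\neq0\).
There \(d\phi\) is injective, being complex linear, so \(\phi\) has a smooth left inverse on a small disc.
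Applying the left inverse to \(\phi\circ\pi\circ g=\phi\circ\pi\) gives \(\pi\circ g=\pi\) over this disc, that is,
\[
az+b+\theta\sigma=z\,(cz+d+\theta\tau).
\]
Comparison of coefficients gives~\eqref{eq:Scalar}.

The two odd relations in~\eqref{eq:Sp} now read \(a\tau=-e\gamma\) and \(a\sigma=e\delta\).
Since \(a\) and \(e\) are invertible, all four odd entries vanish.
The even relations become \(a^2=e^2=1\).
Hence \(a=\pm1\), and \(e=1\) by our normalization.
\end{proof}

\subsection{Properness}\label{sec:Properness}
Properness concerns only the reduced action, and uses no property of the maps other than continuity.

\begin{prop}\label{prop:Proper}
Let \(g^\nu\in\SL_2(\CC)\), let \(\phi^\nu\colon\PP\to N\) be continuous, and let \(w_1^\nu,\dotsc,w_m^\nu\in\PP\).
Suppose that
\[
\phi^\nu\to\phi,\qquad \phi^\nu\circ(g^\nu)^{-1}\to\phi',\qquad
w_i^\nu\to w_i,\qquad g^\nu(w_i^\nu)\to w_i',
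\]
where the maps converge uniformly, the \(w_i\) are distinct and the \(w_i'\) are distinct.
If \(\phi'\) is non-constant or \(m\geq3\), then \(g^\nu\) has a convergent subsequence.
\end{prop}
\begin{proof}
Otherwise \(\|g^\nu\|\to\infty\).
Along a subsequence \(g^\nu/\|g^\nu\|\) converges to a non-zero matrix of determinant zero.
Its kernel and image are points \(p,r\in\PP\), and \(g^\nu(v^\nu)\to r\) whenever \(v^\nu\to v\neq p\).
If \(m\geq 3\), two of the \(w_i\) differ from \(p\).
The corresponding \(w_i'\) both equal \(r\), a contradiction.

The inverse of \(g^\nu\) has the same entries up to order and sign.
So along a further subsequence the inverses degenerate in the same way, with points \(p',r'\).
For \(v\neq p'\) we obtain \(\phi'(v)=\lim\phi^\nu((g^\nu)^{-1}v)=\phi(r')\).
Thus \(\phi'\) is constant, which excludes the other case as well.
\end{proof}

\section{Super stable maps of genus zero}\label{sec:Maps}
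In this section we recall the moduli problem of~\cite[Section~4]{KSY} and prove Theorem~\ref{thm:Main}.

\subsection{Definition of the moduli functor}\label{sec:Definition}
For \(A\in H_2(N,\Z)\), the \(C\)-points of \(\cM_0^*(A)\) are the super \(J\)-holomorphic curves \(\SP\times C\to N\) whose reduction is simple and represents \(A\).
By the energy identity~\cite[Section~2.2]{MS}, a \(J\)-holomorphic sphere represents \(0\) exactly if it is constant.
From now on constant curves count as simple.

The hypothesis that \(\cM_0^*(A)\) is a supermanifold has the same meaning as in~\cite{KSY-SJC,KSY}: it is a subsupermanifold of the space of all maps, of dimension
\[
2n+2\langle A,c_1(TN)\rangle\;\big|\;2\langle A,c_1(TN)\rangle .
\]
In particular its reduced space carries the \(C^\infty\)-topology, and the evaluation \(\ev\colon\cM_0^*(A)\times\SP\to N\) is smooth.
The action \(g\Phi=\Phi\circ g^{-1}\) of \(\Spo\) is then smooth as well.
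This is part of the setting of~\cite{KSY}; for completeness we check it in Remark~\ref{rem:SmoothAction}.

A \emph{\(k\)-labeled tree} is a finite tree \(T\) with a map from \(\{1,\dotsc,k\}\) to its vertices.
Let \(m_\alpha\) be the number of edges and labels at the vertex \(\alpha\).
There are \(\#E+1\) vertices, and \(\sum_\alpha m_\alpha=2\#E+k\).
A \emph{partition} of \(A\) on \(T\) is a family of spherical classes \(A_\alpha\) with sum \(A\) that satisfies the stability condition
\begin{equation}\label{eq:Stability}
A_\alpha=0\quad\Longrightarrow\quad m_\alpha\geq3.
\end{equation}

\begin{defn}\label{defn:StableMap}
A \emph{simple super stable map} over \(C\) of type \((T,\{A_\alpha\})\) assigns to each vertex \(\alpha\) a curve \(\Phi_\alpha\in\pts{\cM_0^*(A_\alpha)}(C)\) and \(m_\alpha\) special points in \(\pts{\SP}(C)\), namely a point \(z_{\alpha\beta}\) for each neighbor \(\beta\) and a point \(z_i\) for each label \(i\) at \(\alpha\).
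It is required that
\begin{enumerate}
\item\label{item:Points}
the special points at each vertex have distinct reductions,
\item\label{item:Images}
the non-constant curves \(\Red{(\Phi_\alpha)}\) have distinct images, and
\item\label{item:Nodes}
\(\Phi_\alpha\circ z_{\alpha\beta}=\Phi_\beta\circ z_{\beta\alpha}\) for each edge.
\end{enumerate}
The group \(G^T=\prod_{\alpha\in T}\Spo\) acts on these data: \(g_\alpha\) moves the special points at \(\alpha\) and replaces \(\Phi_\alpha\) by \(\Phi_\alpha\circ g_\alpha^{-1}\).
The set of \(\pts{G^T}(C)\)-orbits is denoted by \(\pts{\cM^*_{0,T}(\{A_\alpha\})}(C)\).
\end{defn}

Condition~\ref{item:Points} defines an open subsupermanifold \(Z^T\) of \((\SP)^{2\#E+k}\).
Condition~\ref{item:Images} defines an open subsupermanifold \(M^T\) of \(\prod_\alpha\cM_0^*(A_\alpha)\), because images vary continuously in the Hausdorff distance.
Both are \(G^T\)-invariant.
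Condition~\ref{item:Nodes} says that the \(G^T\)-invariant map
\[
\ev^T\colon Z^T\times M^T\to N^{2\#E},\qquad (\bm z,\bm\Phi)\mapsto(\Phi_\alpha\circ z_{\alpha\beta})_{\alpha\beta}
\]
takes values in the submanifold \(\Delta^T=\{n_{\alpha\beta}=n_{\beta\alpha}\}\) of codimension \(2n\#E|0\).
We write \(\Xi_-^\alpha\) for the element of \(G^T\) that is \(\Xi_-\) at \(\alpha\) and \(1\) elsewhere.

\begin{rem}
Our notation differs from~\cite{KSY} in two places.
The quotient is displayed there as \(Z^T\times M^T/G^T\), with the restriction to \((\ev^T)^{-1}(\Delta^T)\) made in the proof and in the dimension count.
The factors of \(G^T\) are written there as \(\mathrm{Sp}_\CC(2|1)\), understood as the group of automorphisms of \(\SP\).
Our normalization \(\Red{e}=1\) makes this explicit; without it the trivially acting matrix \(-1\) would be counted in every isotropy group.
One may also extend condition~\ref{item:Images} to the constant curves, since only the openness and invariance of \(M^T\) are used below.
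\end{rem}

\subsection{Simple super stable maps of fixed tree type}\label{sec:FixedTree}
The group \(G^T\) acts on each vertex separately, so the results of Section~\ref{sec:OneSphere} apply one vertex at a time.

\MainTheorem
\begin{proof}
Write \(c_1=\langle A,c_1(TN)\rangle\).
By transversality, \(X=(\ev^T)^{-1}(\Delta^T)\) is a subsupermanifold of \(Z^T\times M^T\).
Its \(C\)-points are the simple super stable maps over \(C\).
As \(\ev^T\) is invariant, the action of \(G^T\) restricts to \(X\).

By Lemma~\ref{lemma:RealPoints}, an \(\R^{0|0}\)-point \(x\) of \(X\) consists at each vertex of \(m_\alpha\) distinct points of \(\PP\) and a curve \(\phi_\alpha\circ\pi\).
By~\eqref{eq:Stability}, \(\phi_\alpha\) is non-constant and simple, or \(m_\alpha\geq3\).
Proposition~\ref{prop:Isotropy} gives, for every \(C\),
\[
\pts{H_x}(C)=\prod_{\alpha\in T}\{1,\Xi_-^\alpha\}\cong\Z_2^{\#E+1}.
\]
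If \(x^\nu\) and \(\bm g^\nu x^\nu\) converge in \(\Red{X}\), with \(\bm g^\nu\in\Red{(G^T)}\), then Proposition~\ref{prop:Proper}, applied to each vertex in turn, gives a convergent subsequence of \(\bm g^\nu\).
So the action is proper.

By Theorem~\ref{thm:Quotient}, \(X/G^T\) is a superorbifold with these isotropy groups.
Its orbit functor is \(C\mapsto\pts{X}(C)/\pts{G^T}(C)\), which is \(\pts{\cM^*_{0,T}(\{A_\alpha\})}\) by definition.
Its dimension is \(\dim Z^T+\dim M^T-\operatorname{codim}\Delta^T-\dim G^T\), with even and odd parts
\begin{align*}
(4\#E+2k)+\bigl(2n(\#E+1)+2c_1\bigr)-2n\#E-6(\#E+1)&=2n+2c_1-2\#E+2k-6,\\
(4\#E+2k)+2c_1-4(\#E+1)&=2c_1+2k-4.\qedhere
\end{align*}
\end{proof}

If \(N\) is a point, both hypotheses hold trivially, and we recover the result of~\cite[Section~3.3]{KSY} on stable supercurves.

\begin{cor}
Let \(T\) be a \(k\)-labeled tree with \(m_\alpha\geq3\) for all \(\alpha\).
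The moduli space \(\cM_{0,T}=Z^T/G^T\) of stable supercurves modeled on \(T\) is a superorbifold of dimension \(2k-6-2\#E\,|\,2k-4\), with isotropy group \(\Z_2^{\#E+1}\) at every \(\R^{0|0}\)-point.
\end{cor}

\begin{rem}\label{rem:SmoothAction}
We verify that \(\Spo\) acts smoothly on \(\cM=\cM_0^*(A)\).
For \(f\in C^\infty(N)\) and \(p\in\CC\), restrict the function \(f\circ\ev\) to \(z=p\) and expand it in \(\eta^1,\eta^2\).
The coefficients are homogeneous functions on \(\cM\).
As \(f\) and \(p\) vary they separate \(C\)-points, because they determine a curve on a dense chart.
Applied to the points \(\Phi+\epsilon v\), this shows that their differentials span the cotangent space at every \(\R^{0|0}\)-point \(\Phi\).
Hence local coordinates on \(\cM\) can be chosen among them.
The composition of such a coordinate with the action is the corresponding coefficient of the smooth function \((g,\Phi,Z)\mapsto f(\ev(\Phi,g^{-1}Z))\) on \(\Spo\times\cM\times\SP\), and is therefore smooth.
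The reduced action is continuous in the \(C^\infty\)-topology, so the chart theorem shows that the action is smooth.
\end{rem}

\end{document}
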